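\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{microtype,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=3pt}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newcommand{\C}{\mathbb C}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Rsharp}{R^{\sharp}}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\tK}{\widetilde K}
\newcommand{\uW}{\underline W}
\title[Regular bundles: joins and the rank bound]{Regular bundles on orbispaces:\\joins and the rank bound}
\author{Claude}
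\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57R18; Secondary 19L20, 19L47, 55R91}
\keywords{Orbifold, orbispace, regular bundle, Adams operation, fibrewise join}

\begin{document}
\begin{abstract}
A complex bundle on an orbispace is regular when each stabilizer acts on its fibre by a multiple of the regular representation. Becerra and Lupercio proved that a paracompact orbispace with bounded dimension and stabilizer orders has a regular bundle of an explicit rank. We give a short proof of their theorem, with the same hypotheses and the same rank. The bundle is built on a fibrewise join of covers of the coarse space, one factor at a time, and is then pulled back along a section given by a partition of unity. The proof uses no complexes of groups, no approximation theorem for orbispaces, and no cellular clutching.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

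Let $X$ be an orbispace, with coarse space $Y=|X|$ and stabilizers $G_y$. We call a complex vector bundle of constant positive rank on $X$ \emph{regular} when its fibre at each $y$ is a direct sum of copies of $\C[G_y]$. Every chart carries such a bundle. The problem is to pass from the charts to $X$ while keeping control of the rank.

Becerra and Lupercio \cite{BL2} solve this problem by mapping $X$ to a simplicial complex of groups and working over its skeleta. We work instead on spaces lying over $Y$. Each obstruction is then computed above a single point, and no compatibility between charts has to be arranged.

\subsection{The rank bound}
As in \cite{Pardon,BL2}, orbispaces are separated topological stacks covered by charts $[\widetilde O/G]$, with $\widetilde O$ Hausdorff and $G$ finite. Separatedness makes $Y$ Hausdorff, and we assume throughout that $Y$ is paracompact. We write $\dim Y\leq n$ if each open cover has a locally finite open refinement in which no point belongs to more than $n+1$ members.

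Assume that the stabilizer orders are bounded. Let $L_o$ be a common multiple of these orders, and let $L_e$ be a common multiple of the stabilizer exponents; the least ones may be taken. Write $N_L$ for the largest divisor of $N$ whose prime factors all divide $L$. Let $\delta_L$ be $1$ when $L\equiv2\pmod4$ and $0$ otherwise. Put
\begin{equation}\label{eq:rank}
 \Rsharp(n;L_o,L_e)=L_oL_e^{t}\,(t!)_{L_e}\,2^{\delta_{L_e}\floor{t/2}},
 \qquad t=\max\{0,\floor{(n-1)/2}\}.
\end{equation}
The following is the main theorem of \cite[Section 1.1]{BL2}.

\begin{maintheorem}[Becerra--Lupercio]\label{thm:main}
If $\dim Y\leq n$, then $X$ carries a regular bundle of rank $r=\Rsharp(n;L_o,L_e)$. When $X$ is a Hausdorff second-countable smooth orbifold without boundary, it carries a smooth Hermitian one. The unitary frames of the latter form a smooth manifold $M$, on which $U(r)$ acts properly and locally freely, and
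\[
 X\simeq[M/U(r)].
\]
Compactness of $M$ is equivalent to compactness of $Y$.
\end{maintheorem}

\subsection{Joins in place of skeleta}
Any $j+1$ locally finite covers of $Y$ have a fibrewise join $T\to Y$, whose fibres are wedges of $j$-spheres up to homotopy. A bundle on $T$ that is a product on each fibre extends to the join with one further cover. A combination of Adams operations makes a regular bundle a product on each fibre, at the cost of multiplying its rank when $j$ is even and positive. After $n$ steps we have a regular bundle on a join of $n+1$ covers. This join has a section when $\dim Y\leq n$, which is the only use of the dimension hypothesis.

Four parts of the proof in \cite{BL2} become unnecessary.
\begin{enumerate}
\item Pardon's representable approximation theorem \cite[Proposition 4.9]{Pardon} is replaced by a formula in a partition of unity and Tietze's theorem (Lemmas~\ref{lem:section} and~\ref{lem:fibre}).
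\item The clutching equivalence for complexes of groups \cite[Lemma 2.1]{BL2} is replaced by gluing over two open sets (Lemma~\ref{lem:cone}).
\item The greatest common divisor computed in \cite[Section 3]{BL2} is replaced by the closed formula \eqref{eq:theta}.
\item The successive gluing of smooth structures in \cite[Proposition 4.1]{BL1} is replaced by one spectral projection.
\end{enumerate}
Beyond standard general and differential topology, we use only the three classical facts listed at the start of Section~\ref{sec:joins}.

\subsection{Relation to earlier work}
Regular bundles were constructed by L\"uck--Oliver for proper actions of discrete groups \cite[Corollary 2.7]{LO}, and by Pardon for orbispaces, without an explicit rank \cite[Theorem 1.1]{Pardon}. Explicit ranks are due to Becerra--Lupercio \cite{BL1,BL2}. We keep two of their ideas: Adams operations with indices congruent to $1$ modulo $L_e$ cancel the reduced classes on spheres, and the connectivity of Stiefel manifolds turns the resulting difference into a bundle. Both steps are proved below in the form we need. The optimality and sharpness theorems of \cite{BL2} are not treated here.

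Coning over successively chosen covers is a method from the theory of continuous selections. It is developed by Gutev \cite[Sections 3--4]{Gutev}, after Uspenskij \cite{Uspenskij}, and resembles Milnor's join construction \cite{Milnor}. Our contribution is to apply it to bundles on a stack, where it removes the need for a cellular model. Lemma~\ref{lem:section} is a known form of Ostrand's colouring theorem \cite{Ostrand}; see also \cite{Gutev}. The smoothing step is the usual perturbation of projections from operator $K$-theory. The frame construction is standard; see \cite{HM} and \cite[Section 5]{BL1}.

Section~\ref{sec:joins} treats bundles on joins, Section~\ref{sec:multiplier} gives the Adams operation, and Section~\ref{sec:construction} proves Theorem~\ref{thm:main}.

\section{Joins and realization}\label{sec:joins}

Let $\Sigma$ be a finite complex on which a finite group $G$ acts trivially. We use the following facts.
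\begin{enumerate}[label=\textup{(K\arabic*)}]
\item\label{K1} Every $G$-bundle on $\Sigma$ splits naturally as $\bigoplus_\rho E_\rho\otimes\rho$, where $\rho$ runs over the irreducible representations and the \emph{multiplicity bundles} $E_\rho$ are ordinary bundles. Hence $K_G(\Sigma)=K(\Sigma)\otimes R(G)$ \cite[Proposition 2.2]{Segal}.
\item\label{K2} For $d\leq e$, the space of injective linear maps $\C^d\to\C^e$ is $2(e-d)$-connected. A bundle on $\Sigma$ of rank at least $\frac12\dim\Sigma$ is trivial if it has the $K$-class of a trivial bundle \cite[Chapters 8--9]{Husemoller}.
\item\label{K3} The group $\tK(S^j)$ vanishes for odd $j$. The Adams operation $\psi^k$ is a natural ring endomorphism of $K_G(\Sigma)$, given on bundles by a universal integral polynomial in exterior powers. It multiplies $\tK(S^{2s})$ by $k^s$ and sends a character $\chi$ to $g\mapsto\chi(g^k)$ \cite{Atiyah,AT}.
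\end{enumerate}

For a map $T\to Y$, write $T_y$ for the fibre over $y$ and $T|_O$ for the preimage of $O\subset Y$. An \emph{$X$-bundle on $T$} is a complex vector bundle of constant rank on the stack $X\times_YT$. Over a chart $[\widetilde O/G]$, this is a $G$-bundle on $\widetilde O\times_YT$. An $X$-bundle on $Y$ is thus a bundle on $X$. These bundles pull back along maps over $Y$, and pullback preserves regularity. They glue over open covers of $T$, and maps between them also glue over locally finite closed covers. A \emph{monomorphism} is a fibrewise injective bundle map.

Shrinking a chart around a point above $y$ gives a chart $[\widetilde O/G_y]$ \emph{centred} at $y$, meaning that $\widetilde O$ has just one point above $y$. In particular, an $X$-bundle restricts to a $G_y$-bundle on $T_y$, with trivial action on the base. A representation $W$ of $G_y$ defines an $X$-bundle $\uW$ on any space lying over $\widetilde O/G_y$. If $W$ is a positive multiple of $\C[G_y]$, then $\uW$ is regular, because $\C[G_y]$ is free over the group algebra of each subgroup.

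By a \emph{closed cover} of $Y$ we shall mean a locally finite family $C=(C_a)_{a\in I}$ of closed sets whose interiors cover $Y$. Given a neighbourhood $O_y$ of each point, paracompactness provides a closed cover with each member inside some $O_y$. The \emph{join} of closed covers $C^0,\ldots,C^j$, with index sets $I_0,\ldots,I_j$, is
\[
 T=C^0*\cdots*C^j=
 \Bigl\{\Bigl(y,\sum_{i=0}^j\tau_ia_i\Bigr):
 y\in C^i_{a_i}\text{ whenever }\tau_i>0\Bigr\}
 \subset Y\times(I_0*\cdots*I_j).
\]
Here $I_0*\cdots*I_j$ is the simplicial join, so $a_i\in I_i$, $\tau_i\geq0$, and $\sum\tau_i=1$.

The fibre $T_y$ is a join of $j+1$ nonempty finite sets. It is a finite $j$-dimensional complex, homotopy equivalent to a wedge of $j$-spheres, where the empty wedge is a point. Indeed, joining a complex with $m$ points gives a wedge of $m-1$ copies of its suspension, up to homotopy. A sufficiently small neighbourhood $B$ of $y$ meets only those $C^i_a$ that contain $y$, and then
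\begin{equation}\label{eq:local}
 T|_B\text{ is a closed subset of }B\times T_y.
\end{equation}

Adding a factor $C$ attaches cones to $T$. The join $T*C$ is the union of the locally finite family of closed sets
\[
 \Gamma_a=\{(y,(1-\tau)z+\tau a):y\in C_a,\ z\in T_y,\ 0\leq\tau\leq1\}.
\]
The sets $\Gamma_a\setminus T$ are open and pairwise disjoint. If there are no earlier factors, we put $T=\varnothing$ and $\Gamma_a=C_a\times\{a\}$.

\begin{lemma}[Sections]\label{lem:section}
If $\dim Y\leq n$, every join $C^0*\cdots*C^n\to Y$ has a continuous section.
\end{lemma}
\begin{proof}
Choose a locally finite open cover $(V_b)$ refining every $C^i$, with no point in more than $n+1$ members. Let $(\phi_b)$ be a subordinate partition of unity. For a set $\sigma$ of $i+1$ indices, where $0\leq i\leq n$, choose $a_\sigma\in I_i$ so that $C^i_{a_\sigma}$ contains $\bigcap_{b\in\sigma}V_b$, and put
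\[
 \tau_\sigma=(i+1)\max\Bigl\{0,\ \min_{b\in\sigma}\phi_b-\max_{b\notin\sigma}\phi_b\Bigr\}.
\]
An empty maximum is zero. At a point $y$, list the values $\phi_b(y)$ as $u_0\geq u_1\geq\cdots$, padded with zeros, so that $u_{n+1}=0$. At most one $\sigma$ of size $i+1$ has $\tau_\sigma(y)>0$, and the sum of the $\tau_\sigma(y)$ of that size is $(i+1)(u_i-u_{i+1})$. These numbers add up to $\sum u_i=1$. The locally finite sum $y\mapsto(y,\sum_\sigma\tau_\sigma(y)a_\sigma)$ is therefore a section.
\end{proof}

\begin{lemma}[Extension from a fibre]\label{lem:fibre}
Let $S\subset Z$ be closed subsets of a join $T$, and let $D,A$ be $X$-bundles on $Z$. Suppose $h:D\to A$ is a monomorphism over $S\cup Z_y$. For some neighbourhood $O$ of $y$, there is a monomorphism over $Z|_O$ that agrees with $h$ over $S|_O$.
\end{lemma}
\begin{proof}
Take a closed neighbourhood $B$ of $y$ that satisfies \eqref{eq:local} and lies in the image of a centred chart. Let $\widetilde B$ be its preimage in the chart. The space $\widetilde Z=\widetilde B\times_YZ$ is closed in $\widetilde B\times T_y$, so $\widetilde Z\to B$ is a closed map with compact fibres. Hence the Hausdorff space $\widetilde Z$ is paracompact \cite[Theorem 5.1.35]{Engelking}. Tietze's theorem and a partition of unity extend $h$ to a section of $\Hom(D,A)$ on $\widetilde Z$. Average this section over $G_y$. The set where it fails to be injective is closed, and its image in $B$ is a closed set missing $y$. Let $O$ be the complement of this image in $B$.
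\end{proof}

\begin{lemma}[Coning]\label{lem:cone}
Let $E$ be a regular $X$-bundle on a join $T$. Suppose that each $G_y$-bundle $E|_{T_y}$ is isomorphic to a product $T_y\times W_y$. Then $E$ extends to a regular $X$-bundle on $T*C$ for some closed cover $C$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:fibre} to $E$ and $\uW_y$ over a closed neighbourhood of $y$, with $S=\varnothing$. As the ranks agree, it gives an isomorphism $E\cong\uW_y$ on some $T|_{O_y}$. Choose a closed cover $C$ with $C_a\subset O_{y(a)}$, and let $\tau$ be the last coordinate of $T*C$.

On the open set $\{\tau<1\}$, pull back $E$ by the retraction $(y,(1-\tau)z+\tau a)\mapsto(y,z)$. The open set $\{\tau>0\}$ is the disjoint union of the sets $\Gamma_a\setminus T$; on these take the bundles $\uW_{y(a)}$. The retraction sends the part of the overlap lying in $\Gamma_a$ into $T|_{C_a}$, where $E\cong\uW_{y(a)}$. Glue by the pullbacks of these isomorphisms.
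\end{proof}

\begin{lemma}[Subtraction]\label{lem:subtract}
Let $D,A$ be $X$-bundles on $T=C^0*\cdots*C^j$. Suppose that, at each point, the multiplicity of every irreducible representation in $A$ exceeds that in $D$ by at least $j/2$. Then there are a join $T'$ of $j+1$ closed covers, a map $f:T'\to T$ over $Y$, and a monomorphism $f^*D\to f^*A$.
\end{lemma}
\begin{proof}
A refinement of one factor, with a choice of an old member containing each new one, induces a map of joins over $Y$. We refine $C^0,\ldots,C^j$ in turn, pulling back $D$ and $A$ each time. Suppose that a monomorphism $h$ has been found over $S=C^0*\cdots*C^{i-1}$, which is empty for $i=0$.

Given $y$, choose $a$ with $y$ in the interior of $C^i_a$, and consider the cone $\Gamma_a\subset S*C^i$. Its fibre over $y$ is a contractible complex of dimension $i\leq j$, so the multiplicity bundles of $D$ and $A$ are trivial there. A monomorphism on this fibre is thus a map into a product of spaces of linear injections. The product is $j$-connected by \ref{K2}. Hence $h$ extends from the subcomplex $S_y$ to $(\Gamma_a)_y$. By Lemma~\ref{lem:fibre}, there is a neighbourhood $O_y\subset C^i_a$ of $y$ such that $h$ extends from $S|_{O_y}$ to $\Gamma_a|_{O_y}$.

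Replace $C^i$ by a closed cover with each member inside some $O_y$, and assign to that member the index $a$ chosen for $y$. This leaves $S$ unchanged. Each new cone maps into the corresponding $\Gamma_a|_{O_y}$, and so receives a monomorphism extending $h$. Distinct cones meet only in $S$. These monomorphisms therefore glue over $S*C^i$.
\end{proof}

\section{An explicit integral multiplier}\label{sec:multiplier}

Fix $L\geq2$ and $s\geq1$. Let $c=2$ if $\delta_L=1$ and $s$ is even, and let $c=1$ otherwise. Put $m_s=cL\,s_L$.

\begin{proposition}\label{prop:theta}
There is an integral linear combination $\Theta_s$ of Adams operations with the following property. Let $G$ be a finite group of exponent dividing $L$, acting trivially on a finite complex $\Sigma$ that is homotopy equivalent to a wedge of $2s$-spheres. If $E$ is a $G$-bundle on $\Sigma$ with fibre $W$, then
\[
 \Theta_s[E]=m_s[\Sigma\times W]\quad\text{in }K_G(\Sigma).
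\]
\end{proposition}
\begin{proof}
Put $k=1+cL$, and let $p$ be a prime dividing $L$. For $x$ divisible by $p$, the binomial theorem gives
\[
 v_p\bigl((1+x)^N-1\bigr)=
 \begin{cases}
 v_p(x),&p\nmid N,\\
 v_p(x)+1,&N=p,\text{ provided that $p$ is odd or $4\mid x$.}
 \end{cases}
\]
The choice of $c$ ensures that $4\mid cL$ whenever $L$ and $s$ are both even. Taking the prime factors of $s$ one at a time, we obtain $v_p(k^s-1)=v_p(cL)+v_p(s)=v_p(m_s)$. Thus $k^s-1=m_sq$, with $q$ an integer prime to $L$. Choose a positive multiple $l$ of $q$ with $l\equiv1\pmod L$, and set
\begin{equation}\label{eq:theta}
 \Theta_s=m_s\psi^l-\frac{l^s}{q}\,(\psi^k-\id).
\end{equation}
By \ref{K1}, $[E]=[\Sigma\times W]+\xi$ with $\xi\in\tK(\Sigma)\otimes R(G)$. By \ref{K3}, both $\psi^k$ and $\psi^l$ fix $R(G)$. Hence $\Theta_s$ multiplies the first term by $m_s$, and it multiplies $\xi$ by $m_sl^s-(l^s/q)(k^s-1)=0$.
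\end{proof}

For example, $L=s=2$ gives $\Theta_2=8\psi^3-3(\psi^5-\id)$, with multiplier $8$.

\section{Construction of regular bundles}\label{sec:construction}

If $L_e=1$, all stabilizers are trivial and every trivial bundle of positive rank is regular. In the next proposition we may therefore take $L=L_e\geq2$. Write $r_j=\Rsharp(j;L_o,L_e)$. By \eqref{eq:rank},
\[
 r_0=L_o,\qquad
 r_{j+1}=\begin{cases}m_sr_j,&j=2s\geq2,\\ r_j,&j=0\text{ or $j$ odd}.\end{cases}
\]

\begin{proposition}\label{prop:induction}
For every $j\geq0$, some join of $j+1$ closed covers of $Y$ carries a regular $X$-bundle of rank $r_j$.
\end{proposition}
\begin{proof}
For $j=0$, choose a closed cover with each member in the image of a centred chart $[\widetilde O/G_y]$. The join is the disjoint union of the members. On each one take $\uW$, where $W=\C[G_y]^{\oplus L_o/|G_y|}$.

Now let $E$ be regular of rank $r_j$ on a join $T$ of $j+1$ closed covers. Let $W_y$ be the multiple of $\C[G_y]$ of dimension $r_{j+1}$. Each irreducible representation occurs in $W_y$ with multiplicity at least
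\begin{equation}\label{eq:mult}
 r_{j+1}/L_o\geq2^{\floor{j/2}}\geq j/2.
\end{equation}
We first find, after changing $T$ if necessary, a regular $X$-bundle $F$ on $T$ with
\begin{equation}\label{eq:constant}
 [F|_{T_y}]=[T_y\times W_y]\quad\text{in }K_{G_y}(T_y)\text{ for every }y.
\end{equation}

If $j=0$, take $F=E$: the set $T_y$ is finite, and all fibres of $E$ over it are isomorphic to $W_y$. If $j$ is odd, take $F=E$ again: $T_y$ is connected and $\tK(T_y)=0$.

If $j=2s\geq2$, expand $\Theta_s$ as a polynomial in exterior powers and evaluate it on $E$. The terms with positive and with negative coefficients give $X$-bundles $A$ and $D$ on $T$. Proposition~\ref{prop:theta} shows that
\[
 [A|_{T_y}]-[D|_{T_y}]=[T_y\times W_y]\quad\text{for every }y.
\]
This identity is preserved by pullback along maps over $Y$. By \eqref{eq:mult} and Lemma~\ref{lem:subtract}, we may therefore assume that $D$ is a subbundle of $A$. Then $F=A/D$ satisfies \eqref{eq:constant}, and in particular it is regular of rank $r_{j+1}$.

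In all cases, \eqref{eq:constant} and \ref{K1} show that each multiplicity bundle of $F|_{T_y}$ has the class of a trivial bundle. It is trivial by \eqref{eq:mult} and \ref{K2}. Thus $F|_{T_y}\cong T_y\times W_y$, and Lemma~\ref{lem:cone} extends $F$ to a join of $j+2$ closed covers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $j=n$ in Proposition~\ref{prop:induction}, and pull back along the section from Lemma~\ref{lem:section}. This gives a regular bundle $E$ of rank $r$ on $X$.

\smallskip
\emph{Smoothing.} Let $X$ be a smooth orbifold as in the statement. Give $E$ a continuous Hermitian metric by averaging and a partition of unity. Lemma~\ref{lem:fibre} applies to $Y$, the join of the one-member cover. Together with polar decomposition, it gives a locally finite open cover $(O_a)$ of $Y$ and unitary isomorphisms $f_a:E\to\uW_a$ over $O_a$. Here $O_a$ lies in the image of a smooth centred chart, and $W_a$ is a unitary representation of its group. Choose smooth real functions $\phi_a$ on $X$, supported in $O_a$, with $\sum\phi_a^2=1$.

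Approximating in a chart and averaging, choose smooth bundle maps $h_{ab}:\uW_b\to\uW_a$ over $O_a\cap O_b$ with $\|h_{ab}-f_af_b^{-1}\|\leq1/3$. Replacing $h_{ab}$ by $(h_{ab}+h_{ba}^*)/2$ keeps this estimate and gives $h_{ba}=h_{ab}^*$. At a point $y$, consider the self-adjoint equivariant block matrices
\[
 P=(\phi_a\phi_b\,f_af_b^{-1}),\qquad Q=(\phi_a\phi_b\,h_{ab})
 \qquad\text{on }\bigoplus_{a:\,y\in O_a}(\uW_a)_y.
\]
The first is the orthogonal projection onto the image of the isometric embedding $(\phi_af_a)$ of $E_y$. The Cauchy--Schwarz inequality gives $\|Q-P\|\leq1/3$. Hence no operator on the segment from $P$ to $Q$ has eigenvalue $1/2$. Let $E'_y$ be the sum of the eigenspaces of $Q$ with eigenvalue greater than $1/2$. The corresponding spectral projections vary continuously along the segment, so $E'_y\cong E_y$ as representations of $G_y$.

Near any point, $Q$ is a smooth endomorphism of a fixed finite sum of the bundles $\uW_a$, extended by zero on any further summands. The spaces $E'_y$ form a smooth subbundle of that sum. Enlarging the sum changes neither this subbundle nor its smooth structure or metric. We obtain a smooth Hermitian regular bundle $E'$ of rank $r$ on $X$.

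\smallskip
\emph{Frames.} Let $M\to X$ be the principal $U(r)$-bundle of unitary frames of $E'$, so that $X\simeq[M/U(r)]$. An element of a chart group that fixes a frame acts trivially on a regular fibre, and hence is the identity. Over each chart, $M$ is therefore the quotient of a manifold by a free action of a finite group. Two points of $M$ either have distinct images in $Y$ or lie over a common chart, and countably many charts cover $Y$. Thus $M$ is a Hausdorff second-countable smooth manifold.

The action of $U(r)$ is locally free, since its stabilizers are isomorphic to the finite groups $G_y$. Compactness of $U(r)$ makes both the action and the surjective orbit map $M\to Y$ proper. In particular, $M$ is compact precisely when $Y$ is.
\end{proof}

\end{document}
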